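\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\col}{\mathrm c}
\newcommand{\row}{\mathrm r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Local Smoothing by a Row--Column Identity]{Noncommutative Local Smoothing in the Plane by a Row--Column Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the estimate of Lai and Liu,
\[
 \|e^{it|D|}\psi(|D|/N)f\|_{L^4([1,2]\times\R^2;L^4(\M))}
 \le C_\psi\sqrt{\log(2+N)}\,\|f\|_{L^4(\R^2;L^4(\M))},
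\]
with a constant independent of the semifinite tracial von Neumann algebra \(\M\). Their quaternionic currents and auxiliary Dirichlet problem are replaced by one identity. If the functions \(F_j\) have Fourier supports in ordered, separated planks along the light cone, then the squared \(L^2\) norms of \(\sum\sgn(k-j)F_j^*F_k\) and \(\sum\sgn(k-j)F_jF_k^*\) add up to a diagonal expression. This extends the cone square function estimate of Cushman, Demeter and Wu to operator coefficients. A wave envelope estimate then gives the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A planar wave of high frequency may be much more concentrated at one instant than it was initially, but it cannot stay so for long. Sogge's local smoothing conjecture~\cite{sogge} makes this principle quantitative. Its critical case says that in \(L^4\), where a quarter of a derivative is lost at a fixed time, averaging over time makes the loss arbitrarily small. This note concerns waves whose values are operators.

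Put \(I=[1,2]\) and \(U(t)=e^{it|D|}\), and let \(N\) be the size of the frequency. For scalar functions, Mockenhaupt, Seeger and Sogge~\cite{mss} reduced the critical case to a square function estimate for the light cone. Guth, Wang and Zhang~\cite{gwz} proved that estimate with a loss of \(N^\varepsilon\). Cushman, Demeter and Wu~\cite{cdw} lowered the loss to the sharp factor \((\log N)^{1/4}\) by exploiting the order of the rays of the cone. With a different method, built on conserved currents and a quaternionic Monge--Amp\`ere equation, OpenAI~\cite[Theorem~1.2]{openai} proved critical local smoothing in every dimension, with a loss of \((\log N)^{1/2}\) in the plane. See~\cite{wang} for an exposition.

Now let \(\M\) be a von Neumann algebra with a normal faithful semifinite trace \(\tr\). For \(\M\)-valued waves, Hong, Lai and Wang~\cite{hlw} obtained the \(L^4\) estimate with a loss of \(N^{1/8+\varepsilon}\). Lai and Liu~\cite{ll} reached \((\log N)^{1/2}\) by adapting the method of~\cite{openai}. They lift a periodic wave to nine dimensions, polarize a quaternionic current, solve a Dirichlet problem on each fiber, and compare the resulting energies by elliptic barriers. We prove their theorem directly on \(\R^2\), using Plancherel's theorem, cyclicity of the trace and one Riesz--Thorin interpolation.

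\subsection{Main results}
We state the local smoothing theorem in (A) and the square function estimate behind it in (B).

\medskip
\paragraph{\textbf{(A) Local smoothing.}}
The following is~\cite[Theorem~1.1]{ll}.

\begin{theorem}\label{thm:main}
Let \(\psi\in C_c^\infty((1/2,2))\) and \(P_N=\psi(|D|/N)\). There is a constant \(C_\psi\), independent of \(\M\) and its trace, such that
\begin{equation}\label{eq:main}
 \|U(t)P_Nf\|_{L^4(I\times\R^2;L^4(\M))}
 \le C_\psi\sqrt{\log(2+N)}\,\|f\|_{L^4(\R^2;L^4(\M))}
\end{equation}
for all real \(N\ge2\) and all \(f\in L^4(\R^2;L^4(\M))\).
\end{theorem}

Lai and Liu deduce from~\eqref{eq:main} their Sobolev estimates, their results on quantum tori and Moyal planes, and their bounds for circular means, cone multipliers and Stein's square function. Those deductions use the currents and the energy only through~\eqref{eq:main}, so the proof below can replace~\cite[Sections~2.3, 3 and~4]{ll}. We do not improve the power of the logarithm, whose optimal value lies between \(1/4\) and \(1/2\) by~\cite[Section~1.1]{ll}.

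\medskip
\paragraph{\textbf{(B) A square function estimate for the cone.}}
For \(N\ge4\cdot10^4\), define \(\delta\) and the integer \(J\ge0\) by
\begin{equation}\label{eq:parameters}
 \delta=100N^{-1/2},\qquad n=2^J,\qquad \tfrac14<n\delta\le\tfrac12 .
\end{equation}
The indices \(j,k,l,m\) always range over \(\{0,\dots,n-1\}\). With \(\omega(\phi)=(\cos\phi,\sin\phi)\), consider the planks
\[
 \Pi_j=\bigl\{(\sigma,r\omega(\phi))\in\R\times\R^2:\
 \tfrac N2\le r\le2N,\ \ |\phi-j\delta|\le N^{-1/2},\ \ |\sigma-r|\le1\bigr\}.
\]
For a family \((F_j)\) of \(\M\)-valued functions on \(\R^3\), put
\[
 S_\col=\sum_jF_j^*F_j,\qquad S_\row=\sum_jF_jF_j^* .
\]
These are the squares of the column and row square functions. Test functions and the norms \(\|\cdot\|_p\) are defined in Section~\ref{sec:tracial}.

\begin{theorem}\label{thm:square}
If each \(F_j\) is a test function on \(\R^3\) with Fourier support in \(\Pi_j\), then
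\[
 \Bigl\|\sum_jF_j\Bigr\|_4^4\le C\log N\,\bigl(\|S_\col\|_2^2+\|S_\row\|_2^2\bigr),
\]
where \(C\) is an absolute constant.
\end{theorem}

The scalar case is the estimate of Cushman, Demeter and Wu mentioned above.

\subsection{The sign cancellation argument}
Expanding the fourth power produces the integrated traces of \(F_j^*F_kF_l^*F_m\). Such a term vanishes unless \(\Pi_j+\Pi_l\) meets \(\Pi_k+\Pi_m\). In a cross-section of the cone, this says that the chord from \(j\) to \(l\) meets the chord from \(k\) to \(m\). Apart from diagonal terms, the two pairs of indices must therefore interlace. This geometric fact is the one used in~\cite{cdw}, and we claim no novelty for Section~\ref{sec:cancel} when \(\M\) is commutative.

With operator coefficients, the four factors can be permuted only cyclically. There are two ways to cut the cycle into quadratic pieces, namely \((F_j^*F_k)(F_l^*F_m)\) and \((F_kF_l^*)(F_mF_j^*)\). Accordingly we form
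\begin{equation}\label{eq:B}
 B_\col=\sum_{j,k}\sgn(k-j)F_j^*F_k,\qquad
 B_\row=\sum_{j,k}\sgn(k-j)F_jF_k^* .
\end{equation}
Each interlacing term occurs with opposite signs in \(\|B_\col\|_2^2\) and in \(\|B_\row\|_2^2\), so only diagonal terms survive in the sum (Proposition~\ref{prop:identity}). Averaging over modulations of the \(F_j\) removes the sign on any one dyadic range of \(|k-j|\). These ranges are almost orthogonal, and summing them costs the logarithm in Theorem~\ref{thm:square}. A second logarithm arises when \(S_\col\) and \(S_\row\) are bounded by the initial data, since each dyadic angular scale contributes \(O(\|f\|_4^4)\).

Three other borrowed ideas should be named. Adding a column expression to a row expression to force cancellation is the counterpart of the pairing of \(\M\) with its opposite algebra in~\cite[Proposition~3.2]{ll}. Squaring a sum of order signs is a device from the combinatorics of intersection-reverse sequences~\cite{mt,jjmt}. Finally, Section~\ref{sec:envelope} adapts the wave envelopes and the Kakeya-type lemma of~\cite[Lemma~1.4]{gwz}. No result from any of these papers is assumed.

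\medskip
\paragraph{\textbf{Organization.}}
Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:square} and Proposition~\ref{prop:data}. These are proved in Sections~\ref{sec:cancel} and~\ref{sec:envelope}, respectively.

\section{Preliminaries and localization}\label{sec:prelim}

Implicit constants depend only on \(\psi\) and on cutoff functions fixed once and for all. They never depend on \(N\), \(\M\) or the trace.

\subsection{Tracial \texorpdfstring{\(L^p\)}{Lp} spaces and test functions}\label{sec:tracial}

For \(d\in\{2,3\}\), give \(L^\infty(\R^d)\bar\otimes\M\) the trace \(\Tr G=\int\tr G(x)\,dx\), and write \(\|\cdot\|_p\) for the associated \(L^p\) norm. For finite \(p\) this is the norm of \(L^p(\R^d;L^p(\M))\). We put \(|G|^2=G^*G\), so that \(\|G\|_4^4=\|G^*G\|_2^2\). A \emph{test function} is a finite sum of tensors \(g\otimes c\), where \(g\) is a scalar Schwartz function and \(c\in\M\cap L^1(\M)\). Test functions are dense in \(L^4\), and they form a \(*\)-algebra on which \(\Tr\) is finite and cyclic.

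We use three standard facts, for which see~\cite[Sections~1--2]{px}.
\begin{enumerate}
\item[(i)] The space \(L^2(\M)\) is a Hilbert space, so Plancherel's theorem holds for \(\|\cdot\|_2\).
\item[(ii)] If \(0\le X\le Y\) in \(L^2(\M)\), then \(\tr X^2\le\tr XY\le\tr Y^2\).
\item[(iii)] If a linear map between tracial \(L^p\) spaces has norm at most \(C\) for \(p=2\) and for \(p=\infty\), then it has norm at most \(C\) for \(p=4\).
\end{enumerate}

\subsection{Scalar multipliers and weighted orthogonality}

We use \(\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx\), and \(\check a\) denotes the inverse transform of \(a\). For a scalar symbol \(a\in C_c^\infty(\R^2)\) supported in a fixed compact set, Young's inequality and integration by parts give
\begin{equation}\label{eq:kernel}
 \|a(D)g\|_p\le\|\check a\|_{L^1}\|g\|_p\quad(1\le p\le\infty),
 \qquad \|\check a\|_{L^1}\lesssim\|a\|_{C^4}.
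\end{equation}
Composing \(a\) with an invertible linear map does not change \(\|\check a\|_{L^1}\).

On \(\R^2\) we shall use the integrable weight
\[
 \eta(x)=(1+|x|^2)^{-2}=\int_0^\infty se^{-s}e^{-s|x|^2}\,ds .
\]
It is a superposition of Gaussians, so \(\widehat\eta\) is continuous and strictly positive. For an invertible linear map \(A\) of \(\R^2\), put \(\eta_A(x)=|\det A|\,\eta(A^{\mathsf t}x)\). Then \(\widehat{\eta_A}(\xi)=\widehat\eta(A^{-1}\xi)\) and \(\|\eta_A\|_{L^1}=\pi\).

\begin{lemma}\label{lem:weight}
Suppose that finitely many symbols \(a_j\in C_c^\infty(\R^2)\) satisfy \(\sum_j|\partial^\nu(a_j\circ A)|^2\le K^2\) on \(\R^2\) for all \(|\nu|\le2\). For every test function \(g\) on \(\R^2\), the operator inequality
\[
 \eta_A*\sum_j|a_j(D)g|^2\le CK^2\,\eta_A*|g|^2
\]
holds at every point, with an absolute constant \(C\).
\end{lemma}

\begin{proof}
After a linear change of variables and a translation, we may take \(A\) to be the identity and evaluate at the origin. Let \(\M\) act on a Hilbert space. Test the inequality on a vector \(v\), and expand the vector-valued function \(g(\cdot)v\) in an orthonormal basis. This reduces the claim to the scalar estimate
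\[
 \sum_j\|w^{-1}a_j(D)g\|_{L^2}^2\lesssim K^2\|w^{-1}g\|_{L^2}^2,
 \qquad w(x)=1+|x|^2 .
\]
By duality it suffices to prove
\(\|w\sum_j\overline{a_j}(D)h_j\|_{L^2}^2\lesssim K^2\sum_j\|wh_j\|_{L^2}^2\)
for Schwartz functions \(h_j\). On the Fourier side this reads
\[
 \Bigl\|\sum_j\overline{a_j}\,\widehat{h_j}\Bigr\|_{H^2}^2
 \lesssim K^2\sum_j\|\widehat{h_j}\|_{H^2}^2,
\]
which follows from the Leibniz rule and the Cauchy--Schwarz inequality in \(j\).
\end{proof}

\subsection{Reduction to separated sectors}

Fix \(\chi\in C_c^\infty((-1,1))\) with \(\int\chi=1\). Fix also a Schwartz function \(\rho\) on \(\R\) such that \(|\rho|\ge1\) on \(I\) and \(\widehat\rho\) is supported in \([-1,1]\). Let \(N\ge4\cdot10^4\), and write \(\xi=|\xi|\omega(\phi)\) with \(-\pi<\phi\le\pi\). For a test function \(f\) on \(\R^2\), define
\begin{equation}\label{eq:pieces}
 a_j(\xi)=\psi(|\xi|/N)\,\chi\bigl(N^{1/2}(\phi-j\delta)\bigr),
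 \qquad F_j(t,\cdot)=\rho(t)U(t)a_j(D)f .
\end{equation}
Since \(\widehat{F_j}(\sigma,\xi)=\widehat\rho(\sigma-|\xi|)a_j(\xi)\widehat f(\xi)\), each \(F_j\) is a test function on \(\R^3\) with Fourier support in \(\Pi_j\).

\begin{proposition}\label{prop:data}
The family~\eqref{eq:pieces} satisfies
\(\|S_\col\|_2^2+\|S_\row\|_2^2\lesssim\log N\,\|f\|_4^4\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:square} and Proposition~\ref{prop:data}]
By~\eqref{eq:kernel} and dilation, \(U(t)P_N\) has norm \(O(N^4)\) on \(L^4\) for \(t\in I\). This settles the range \(2\le N<4\cdot10^4\). For larger \(N\) it allows us to assume, by density, that \(f\) is a test function.

Put \(a=\sum_ja_j\). Since \(|\rho|\ge1\) on \(I\), the two assumed estimates give
\[
 \|U(t)a(D)f\|_{L^4(I\times\R^2;L^4(\M))}^4
 \le\Bigl\|\sum_jF_j\Bigr\|_4^4\lesssim(\log N)^2\|f\|_4^4 .
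\]
By rotation invariance the same bound holds with \(a\circ R_\alpha\) in place of \(a\), where \(R_\alpha\) is the rotation by \(\alpha\). Finally,
\[
 \int_0^{2\pi}a(R_\alpha\xi)\,d\alpha=nN^{-1/2}\psi(|\xi|/N),
\]
and \(nN^{-1/2}>1/400\) by~\eqref{eq:parameters}. Minkowski's inequality in \(\alpha\) proves~\eqref{eq:main}.
\end{proof}

\section{Crossing chords and cancellation between rows and columns}\label{sec:cancel}

In this section \((F_j)\) is any family of test functions with \(\operatorname{supp}\widehat{F_j}\subset\Pi_j\). The Fourier support of \(F_j^*F_k\) is then contained in \(\Pi_k-\Pi_j\).

\subsection{Additive quadruples on the cone}

The Lorentz form \(Q(\sigma,\xi)=|\xi|^2-\sigma^2\), evaluated on a difference of frequencies, measures the distance between the indices.

\begin{lemma}\label{lem:lorentz}
Let \(\zeta\in\Pi_k-\Pi_j\). If \(j=k\), then \(|Q(\zeta)|\le24N\). If \(j\ne k\), then
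\[
 10^3N(k-j)^2\le Q(\zeta)\le10^5N(k-j)^2 .
\]
\end{lemma}

\begin{proof}
Write \(\zeta=(\sigma,r\omega(\phi))-(\sigma',r'\omega(\phi'))\) and \(\Delta=|\phi-\phi'|\le1/2\). Then
\[
 Q(\zeta)=4rr'\sin^2(\Delta/2)+\bigl[(r-r')^2-(\sigma-\sigma')^2\bigr].
\]
The first term lies between \(N^2\Delta^2/5\) and \(4N^2\Delta^2\). The bracket has modulus at most \(6N+4\le8N\), because \(|r-r'|\le3N/2\) and \(\sigma-\sigma'\) differs from \(r-r'\) by at most \(2\). The claim follows since \(N^{1/2}\Delta\) differs from \(100|k-j|\) by at most \(2\).
\end{proof}

\begin{lemma}\label{lem:cross}
If \(\Pi_j+\Pi_l\) meets \(\Pi_k+\Pi_m\), then \((j,l)=(k,m)\), or \((j,l)=(m,k)\), or
\begin{equation}\label{eq:interlace}
 (k-j)(k-l)(m-j)(m-l)<0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the product in~\eqref{eq:interlace} is zero. By symmetry we may assume \(j=k\). The set \(\Pi_j-\Pi_k\) meets \(\Pi_m-\Pi_l\), so Lemma~\ref{lem:lorentz} gives \(l=m\).

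Suppose next that the product is positive, and let \(j\le l\). Then \(k\) and \(m\) lie both outside \([j,l]\) or both strictly inside it. In the second case we exchange the two pairs, so we may assume the first. We shall separate the pairs by a plane through the origin. Put \(\alpha_-=(j-\frac12)\delta\) and \(\alpha_+=(l+\frac12)\delta\), and define the linear form
\[
 \Lambda(\sigma,\xi)=\sigma\cos\frac{\alpha_+-\alpha_-}2
   -\xi\cdot\omega\Bigl(\frac{\alpha_++\alpha_-}2\Bigr).
\]
At a point \((\sigma,r\omega(\phi))\) of any of the planks, its value is
\[
 2r\sin\frac{\phi-\alpha_-}2\,\sin\frac{\phi-\alpha_+}2
   +(\sigma-r)\cos\frac{\alpha_+-\alpha_-}2 .
\]
Here \(49N^{-1/2}\le|\phi-\alpha_\pm|\le1/2\). The first term therefore has modulus at least \((49/3)^2\), and the second has modulus at most \(1\). Hence \(\Lambda\) has the sign of \((\phi-\alpha_-)(\phi-\alpha_+)\). It is negative on \(\Pi_j+\Pi_l\) and positive on \(\Pi_k+\Pi_m\), contrary to the hypothesis.
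\end{proof}

\subsection{The row--column identity}

\begin{proposition}\label{prop:identity}
The sums in~\eqref{eq:B} satisfy
\begin{equation}\label{eq:identity}
 \|B_\col\|_2^2+\|B_\row\|_2^2
 =\sum_{j\ne k}\Bigl[\Tr(F_j^*F_jF_k^*F_k)+\Tr(F_jF_j^*F_kF_k^*)\Bigr].
\end{equation}
In particular, \(\|B_\col\|_2^2\le\|S_\col\|_2^2+\|S_\row\|_2^2\).
\end{proposition}

\begin{proof}
Write \(\epsilon_{jk}=\sgn(k-j)\) and \(T_{jklm}=\Tr(F_j^*F_kF_l^*F_m)\). By cyclicity we also have \(T_{jklm}=\Tr(F_kF_l^*F_mF_j^*)\). Both \(B_\col\) and \(B_\row\) are skew-adjoint, so
\[
 \|B_\col\|_2^2+\|B_\row\|_2^2=-\Tr B_\col^2-\Tr B_\row^2
 =-\sum_{j,k,l,m}(\epsilon_{jk}\epsilon_{lm}+\epsilon_{kl}\epsilon_{mj})\,T_{jklm}.
\]
The integral \(T_{jklm}\) vanishes unless \(0\in-\Pi_j+\Pi_k-\Pi_l+\Pi_m\). Thus only the three cases of Lemma~\ref{lem:cross} contribute.

In the case~\eqref{eq:interlace},
\[
 \epsilon_{jk}\epsilon_{lm}\cdot\epsilon_{kl}\epsilon_{mj}
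 =\sgn\bigl[(k-j)(m-l)(l-k)(j-m)\bigr]=-1,
\]
so \(\epsilon_{jk}\epsilon_{lm}+\epsilon_{kl}\epsilon_{mj}=0\). In the other two cases, the coefficient \(\epsilon_{jk}\epsilon_{lm}+\epsilon_{kl}\epsilon_{mj}\) is \(0\) if all four indices agree and \(-1\) otherwise. What remains is \(\sum_{j\ne k}(T_{jjkk}+T_{jkkj})\), which is the right side of~\eqref{eq:identity}. Adding the nonnegative terms with \(j=k\) to that side gives \(\|S_\col\|_2^2+\|S_\row\|_2^2\).
\end{proof}

\subsection{Removing the signs}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Put \(F=\sum_jF_j\) and \(\Sigma=\|S_\col\|_2^2+\|S_\row\|_2^2\). Choose \(\beta\in C_c^\infty((1/2,2))\) with \(\sum_{q\in\mathbb Z}\beta(2^{-q}s)=1\) for \(s>0\). Then
\[
 F^*F=S_\col+\sum_{q=0}^JG_q,\qquad
 G_q=\sum_{j,k}\beta(2^{-q}|k-j|)F_j^*F_k .
\]
The function \(\gamma(s)=\sgn(s)\beta(|s|)\) is smooth and compactly supported, and \(\beta(|s|)=\sgn(s)\gamma(s)\). Fourier inversion for \(\gamma\) gives
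\[
 G_q=\frac1{2\pi}\int_\R\widehat\gamma(y)\sum_{j,k}\sgn(k-j)
 \bigl(e^{i2^{-q}jy}F_j\bigr)^*\bigl(e^{i2^{-q}ky}F_k\bigr)\,dy .
\]
The inner sum is \(B_\col\) for the family \((e^{i2^{-q}jy}F_j)_j\). This family has the same Fourier supports and the same \(S_\col\) and \(S_\row\) as \((F_j)\). Proposition~\ref{prop:identity} and Minkowski's inequality therefore give \(\|G_q\|_2^2\lesssim\Sigma\) for every \(q\).

By Lemma~\ref{lem:lorentz}, we have \(Q\asymp4^qN\) on the Fourier support of \(G_q\). These supports have bounded overlap, so Plancherel's theorem yields
\[
 \|F\|_4^4=\|F^*F\|_2^2\lesssim\|S_\col\|_2^2+\sum_{q=0}^J\|G_q\|_2^2
 \lesssim(J+1)\Sigma .
\]
Since \(J+1\lesssim\log N\), the theorem follows.
\end{proof}

\section{Wave envelopes: proof of Theorem~\ref{thm:main}}\label{sec:envelope}

It remains to prove Proposition~\ref{prop:data}, so \((F_j)\) is now the family~\eqref{eq:pieces}. For \(0\le q\le J\), let \(\D_q\) be the partition of \(\{0,\dots,n-1\}\) into blocks of \(2^q\) consecutive integers. To a block \(\tau\in\D_q\) we attach the aperture \(\theta=2^q\delta\le1/2\), the angle \(\alpha_\tau=\delta\min\tau\), and
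\[
 S_\tau=\sum_{j\in\tau}F_j^*F_j,\qquad
 A_\tau z=\theta^{-2}z_1\,\omega(\alpha_\tau)+\theta^{-1}z_2\,\omega'(\alpha_\tau)
 \quad(z\in\R^2).
\]
Here \(\omega'(\alpha)=(-\sin\alpha,\cos\alpha)\). We write \(\eta_\tau=\eta_{A_\tau}\). Convolution with \(\eta_\tau\) is taken in \(x\) only, and it averages over rectangles with sides \(\theta^2\) and \(\theta\).

\subsection{Frequency localization of the square function}

\begin{lemma}\label{lem:envelope}
We have
\(\displaystyle\|S_\col\|_2^2\lesssim\sum_{q=0}^J\sum_{\tau\in\D_q}\|\eta_\tau*S_\tau\|_2^2\).
\end{lemma}

\begin{proof}
Fix \(\zeta=(\sigma,\xi)\) with \(\widehat{S_\col}(\zeta)\ne0\). We shall find a level \(q\) and a set \(\mathcal T\subset\D_q\) of \(O(1)\) blocks such that
\begin{equation}\label{eq:blocks}
 \widehat{S_\col}(\zeta)=\sum_{\tau\in\mathcal T}\widehat{S_\tau}(\zeta),
 \qquad |A_\tau^{-1}\xi|\lesssim1\quad(\tau\in\mathcal T).
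\end{equation}
The second condition gives \(\widehat{\eta_\tau}(\xi)\gtrsim1\), since \(\widehat\eta\) is positive and continuous. Hence~\eqref{eq:blocks} implies
\[
 \|\widehat{S_\col}(\zeta)\|_{L^2(\M)}^2\lesssim
 \sum_{q=0}^J\sum_{\tau\in\D_q}
 \|\widehat{\eta_\tau}(\xi)\widehat{S_\tau}(\zeta)\|_{L^2(\M)}^2,
\]
and integration in \(\zeta\) proves the lemma.

Put \(p(\alpha)=\sigma-\xi\cdot\omega(\alpha)\) and \(E=\{\alpha\in\R/2\pi\mathbb Z:|p(\alpha)|\le10^5\}\). If \((\sigma',r\omega(\phi))\in\Pi_j\) and \(|\alpha-j\delta|\le\delta\), then
\[
 |\sigma'-r\cos(\phi-\alpha)|\le1+N(2\delta)^2<5\cdot10^4 .
\]
Thus, whenever \(\zeta\in\Pi_j-\Pi_j\), the set \(E\) contains the arc of length \(2\delta\) centered at \(j\delta\). This happens for at least one \(j\).

The function \(p\) is symmetric about the direction of \(\xi\) and monotone on the half-circle on either side. (If \(\xi=0\), use any direction.) So \(E\) is the union of two arcs of a common length \(\lambda\), and \(\delta\le\lambda\le\pi\). Take the largest \(q\le J\) with \(\theta=2^q\delta\le\lambda\). Then \(\lambda\lesssim\theta\), because \(2^J\delta>1/4\). Let \(\mathcal T\) consist of the blocks \(\tau\in\D_q\) for which \([\alpha_\tau,\alpha_\tau+\theta)\) meets \(E\). There are \(O(1)\) such blocks, and they contain every \(j\) with \(\zeta\in\Pi_j-\Pi_j\). This proves the first part of~\eqref{eq:blocks}.

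If \(\tau\in\mathcal T\), then \(E\) contains an arc \([\alpha-s,\alpha+s]\) with \(s=\theta/2\) and \(|\alpha-\alpha_\tau|\le2\theta\). The identities
\begin{align*}
 p(\alpha+s)-p(\alpha-s)&=-2\sin s\ \,\xi\cdot\omega'(\alpha),\\
 p(\alpha+s)+p(\alpha-s)-2p(\alpha)&=2(1-\cos s)\,\xi\cdot\omega(\alpha)
\end{align*}
give \(|\xi\cdot\omega'(\alpha)|\lesssim\theta^{-1}\) and \(|\xi|\lesssim\theta^{-2}\). Therefore
\(|\xi\cdot\omega'(\alpha_\tau)|\le|\xi\cdot\omega'(\alpha)|+2\theta|\xi|\lesssim\theta^{-1}\).
This proves the second part of~\eqref{eq:blocks}.
\end{proof}

\subsection{Comparison with the initial data}

\begin{lemma}\label{lem:scale}
For each \(0\le q\le J\), we have
\(\displaystyle\sum_{\tau\in\D_q}\|\eta_\tau*S_\tau\|_2^2\lesssim\|f\|_4^4\).
\end{lemma}

\begin{proof}
Fix \(\psi_1\in C_c^\infty((1/4,4))\) equal to one on \([1/2,2]\), and \(\chi_1\in C_c^\infty((-2,2))\) equal to one on \([-1,1]\). For \(\tau\in\D_q\), put
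\[
 b_\tau(\xi)=\psi_1(|\xi|/N)\,\chi_1\bigl((\phi-\alpha_\tau)/\theta\bigr),
 \qquad f_\tau=b_\tau(D)f .
\]
Then \(b_\tau=1\) on the support of \(a_j\) for every \(j\in\tau\). We shall prove
\begin{equation}\label{eq:twobounds}
 \sum_{\tau\in\D_q}\|f_\tau\|_4^4\lesssim\|f\|_4^4,
 \qquad \|\eta_\tau*S_\tau\|_2^2\lesssim\|f_\tau\|_4^4,
\end{equation}
which together give the lemma.

Both estimates use the coordinates \(y\) defined by \(\xi=N\theta^2A_\tau y\). Since \(\theta\le1/2\), the support of \(b_\tau\) lies in the rectangle \(1/8\le y_1\le4\), \(|y_2|\le8\). There
\begin{equation}\label{eq:three}
\begin{gathered}
 \frac{|\xi|}N=\sqrt{y_1^2+\theta^2y_2^2},\qquad
 \frac{\phi-\alpha_\tau}\theta=\int_0^{y_2/y_1}\frac{ds}{1+\theta^2s^2},\\
 \frac{|\xi|-\xi\cdot\omega(\alpha_\tau)}{N\theta^2}
 =\frac{y_2^2}{y_1+\sqrt{y_1^2+\theta^2y_2^2}} .
\end{gathered}
\end{equation}
On the rectangle, every \(y\)-derivative of these three functions is bounded uniformly in \(\theta\).

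In particular \(\|\check b_\tau\|_{L^1}\lesssim1\) by~\eqref{eq:kernel}, so \(\max_\tau\|f_\tau\|_\infty\lesssim\|f\|_\infty\). The supports of the \(b_\tau\), \(\tau\in\D_q\), have bounded overlap, so \(\sum_\tau\|f_\tau\|_2^2\lesssim\|f\|_2^2\). Apply fact (iii) to the map \(f\mapsto(f_\tau)_{\tau\in\D_q}\), whose target is a direct sum of copies of \(L^\infty(\R^2)\bar\otimes\M\). This gives the first estimate in~\eqref{eq:twobounds}.

For the second, fix \(t\in\R\) and put \(a_{j,t}(\xi)=e^{it(|\xi|-\xi\cdot\omega(\alpha_\tau))}a_j(\xi)\) for \(j\in\tau\). Then
\[
 F_j(t,x)=\rho(t)\,[a_{j,t}(D)f_\tau]\bigl(x+t\omega(\alpha_\tau)\bigr).
\]
The phase of \(a_{j,t}\) is \(tN\theta^2\) times the third function in~\eqref{eq:three}. Up to an additive constant, the argument of \(\chi\) in \(a_j\) is \(N^{1/2}\theta\) times the second. Since \(1\le N^{1/2}\theta\le N\theta^2\), the \(y\)-derivatives of \(a_{j,t}\) of order \(|\nu|\le2\) are \(O\bigl(((1+|t|)N\theta^2)^{|\nu|}\bigr)\). In the variable \(z=N\theta^2y=A_\tau^{-1}\xi\), this says that
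\[
 |\partial^\nu(a_{j,t}\circ A_\tau)|\lesssim(1+|t|)^2\qquad(|\nu|\le2).
\]
The symbols \(a_{j,t}\), \(j\in\tau\), have disjoint supports. Lemma~\ref{lem:weight} therefore applies with \(K\asymp(1+|t|)^2\) and gives
\[
 0\le(\eta_\tau*S_\tau)(t,x)\le C|\rho(t)|^2(1+|t|)^4\,
 \bigl(\eta_\tau*|f_\tau|^2\bigr)\bigl(x+t\omega(\alpha_\tau)\bigr).
\]
By fact (ii) and Young's inequality,
\[
 \|\eta_\tau*S_\tau\|_2^2\lesssim
 \bigl\||f_\tau|^2\bigr\|_2^2\int_\R|\rho(t)|^4(1+|t|)^8\,dt
 \lesssim\|f_\tau\|_4^4 .
\]
This is the second estimate in~\eqref{eq:twobounds}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
Lemmas~\ref{lem:envelope} and~\ref{lem:scale} give
\[
 \|S_\col\|_2^2\lesssim(J+1)\|f\|_4^4\lesssim\log N\,\|f\|_4^4 .
\]
Now regard \(f\) as taking values in the opposite algebra, which is \(\M\) with its product reversed and the same adjoint and trace. This changes neither the functions \(F_j\) nor any \(L^p\) norm, and it interchanges \(S_\col\) and \(S_\row\). Hence \(S_\row\) obeys the same bound.
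\end{proof}

With Theorem~\ref{thm:square} and Proposition~\ref{prop:data} established, the proof of Theorem~\ref{thm:main} is complete.

\subsection*{AI statement}
This note, including its proofs, was written by an AI model. It has not been checked by a human referee.

\end{document}
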